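\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Ga}{\mathbf{\Gamma}}
\newcommand{\Lam}{\mathbf{\Lambda}}
\newcommand{\tita}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Bhat}{\widehat{\B}_n}
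\newcommand{\Btil}{\widetilde{\B}_n}
\newcommand{\Sighat}{\widehat{\Sig}_n}
\newcommand{\Sigtil}{\widetilde{\Sig}_n}
\newcommand{\Gahat}{\widehat{\Ga}_n}
\newcommand{\That}{\widehat{\TT}_n}
\newcommand{\Ttil}{\widetilde{\TT}_n}
\newcommand{\titahat}{\widehat{\tita}_n}
\newcommand{\sighat}{\hat{\sigma}_n}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ve}{vec}

\begin{document}

\title{An elementary proof of the asymptotic normality of MM-estimates
for the multivariate linear model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kudraszow and Maronna \cite{KM} that
MM-estimates for the multivariate linear model are consistent and
asymptotically normal under elliptical errors. The only limit theorems taken
for granted are the law of large numbers and the central limit theorem. The
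proof has no preliminary step bounding the estimates, and it uses neither
entropy bounds nor chaining. It needs two moments of the predictors instead
of six, and no moments of the errors. This confirms the conjecture in
\cite{KM} that the hypotheses can be weakened.
\end{abstract}

\section{Introduction}

Let $\z_i=(\y_i',\x_i')'$, $1\le i\le n$, be independent copies of a vector
$\z=(\y',\x')'$ that follows the multivariate linear model (MLM)
\begin{equation}\label{MLM}
\y=\B_0'\x+\uu .
\end{equation}
Here $\y\in\Real^q$ is the response, $\x\in\Real^p$ is the predictor,
$\B_0$ is an unknown $p\times q$ matrix, and the error $\uu$ is independent of
$\x$ and has scatter matrix $\Sig_0$. One coordinate of $\x$ may be constant.

MM-estimates combine resistance to outliers with high Gaussian efficiency.
They are due to Yohai \cite{Y} for $q=1$, and Tatsuoka and Tyler \cite{TT}
gave a version for location and scatter. Kudraszow and Maronna \cite{KM}
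defined them for the MLM. Their main result (Theorem 6, which builds on the
consistency shown in their Theorem 5) is that the estimate of $\B_0$ is
asymptotically normal whenever the initial estimates are consistent, at any
rate. Their proof first confines the estimates to a compact set, using Ranga
Rao's theorem on convex sets \cite{Rao}. It then identifies the limit by a
lemma of Garc\'ia Ben et al.\ \cite{GMY}. Finally it linearizes the estimating
equation by means of the Euclidean classes of Pakes and Pollard \cite{PP},
whose theory rests on chaining.

Later, Fasano et al.\ \cite{FMSY} treated $q=1$ under second moments by a
joint Taylor expansion of all the estimating equations. This uses the
equations of an initial S-estimate, and so it does not cover an arbitrary
consistent start. Lopuha\"a \cite{L22,L25} developed MM-estimation for linear
models with structured covariances, well beyond elliptical errors. The theory
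in \cite{L25} includes the present estimates. It also relies on a compactness
lemma and on Ranga Rao's theorem.

In this paper we derive the theorem from three short lemmas, all proved in
full. For consistency, we write the standardized residuals as $\TT\z_i$ for a
single matrix $\TT$. The law of large numbers holds uniformly over \emph{all}
$\TT$ (Lemma \ref{ulln}), so the estimates need not be bounded beforehand.
What remains is to compare a ball with an ellipsoid of the same volume
(Lemma \ref{ident}). For normality, we replace the summands of the remainder,
one at a time, by linear functions of the parameter (Lemma \ref{incr}). The
supremum of a linear function over a ball is a multiple of a norm, and a
variance computation bounds it.

The tools have known origins. Lemma \ref{ulln} could be deduced from
\cite{VC}. We prove it by Wald's covering argument \cite{Wald} and an
induction on subspaces; for a related use of flats see \cite{EH}. The
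inequality that opens the proof of Lemma \ref{ident} is a form of Lemma 4 of
Davies \cite{Davies}, and level sets are the usual way to prove such
inequalities. The conclusion of Lemma \ref{incr} is known from \cite{PP}. Our
proof of it is Maurer's contraction argument \cite{Maurer}, which extends one
of Meir and Zhang \cite{MZ} and was applied to gradients of robust losses by
Foster et al.\ \cite{FSS}. The final linearization is the standard one, as in
\cite{KM}. Our contribution is the reduction of the whole theorem to these few
steps, and the weaker hypotheses that result.

Section 2 recalls the estimates. Sections 3 and 4 state the results on
consistency and asymptotic normality, and Section 5 concludes. The proofs are
collected in the Appendix.

\section{Definition and properties}

We write $\mathcal S_q$ for the set of symmetric positive definite $q\times q$
matrices and $|\Sig|$ for the determinant. The Mahalanobis norm of a residual
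is
\[
d(\B,\Sig)=\|\Sig^{-1/2}(\y-\B'\x)\|,
\]
and $d_i(\B,\Sig)$ is its value at $\z_i$.

\begin{Def}
An even continuous function $\rho$ with $\rho(0)=0$ and $\sup\rho=1$ is a
\emph{$\rho$-function} if it is nondecreasing on $[0,\infty)$, and strictly
increasing there as long as it is below $1$.
\end{Def}

\begin{Def}\label{defMM}
Fix $\rho$-functions $\rho_1\le\rho_0$ and initial estimates $\Btil$ and
$\Sigtil\in\mathcal S_q$ with $|\Sigtil|=1$. The scale $\sighat$ is given by
\[
\frac1n\sum_{i=1}^n\rho_0\bigl(d_i(\Btil,\Sigtil)/\sighat\bigr)=\frac12 .
\]
Put $S(\B,\Ga)=\sum_{i=1}^n\rho_1(d_i(\B,\Ga)/\sighat)$ for
$\Ga\in\mathcal S_q$ with $|\Ga|=1$. Choose measurably a local minimum
$(\Bhat,\Gahat)$ of $S$ for which
\begin{equation}\label{descent}
S(\Bhat,\Gahat)\le S(\Btil,\Sigtil).
\end{equation}
The \emph{MM-estimates} are $\Bhat$ and $\Sighat=\sighat^2\Gahat$. (If at least
half of the initial residuals vanish, then $\sighat=0$ and the estimates may be
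chosen arbitrarily.)
\end{Def}

For differentiable $\rho_1$, let $W(t)=\rho_1'(t)/t$, $\tita=(\B,\Sig)$,
$\titahat=(\Bhat,\Sighat)$ and
\[
\phi(\z;\tita)=W(d(\B,\Sig))\ve\bigl((\y-\B'\x)\x'\bigr).
\]
At the local minimum, the gradient of $S$ in $\ve(\B')$ is
$-(\Id_p\otimes\Sighat^{-1})\sum_i\phi(\z_i;\titahat)$. Hence, when
$\sighat>0$,
\begin{equation}\label{score}
\sum_{i=1}^n\phi(\z_i;\titahat)=\zero .
\end{equation}
We use the minimization only through \eqref{descent} and \eqref{score}.

\section{Consistency}

The assumptions are numbered as in \cite{KM}. We weaken (A2), which has $0.5$
in place of $1$, and we split (A3) into its two parts.

\begin{itemize}
\item[(A1)] There is a finite $\kappa$ such that $\rho_1$ increases strictly
on $[0,\kappa]$ and equals $1$ from $\kappa$ on.
\item[(A2$^*$)] $P(\mathbf a'\x=0)<1$ for every nonzero $\mathbf a\in\Real^p$.
\item[(A3a)] The error has density
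$|\Sig_0|^{-1/2}f_0^*(\uu'\Sig_0^{-1}\uu)$, with $\Sig_0\in\mathcal S_q$ and
$f_0^*$ nonincreasing.
\end{itemize}

Let $\Ga_0=|\Sig_0|^{-1/q}\Sig_0$, and define $\sigma_0>0$ by
\begin{equation}\label{sigma0}
E\rho_0\bigl(\|\Sig_0^{-1/2}\uu\|/\sigma_0\bigr)=1/2 .
\end{equation}
(In \cite{KM} this equation is displayed in the form it takes for
$\Sig_0=\Id_q$.) As a function of $\sigma_0$, the left side goes continuously
from $1$ to $0$. It decreases strictly, because the density of $\uu$ is
positive near the origin. So $\sigma_0$ exists and is unique. The second part
of (A3) asks the density to decrease somewhere in the range where the loss
increases:

\begin{itemize}
\item[(A3b)] For some $r_0\in(0,\kappa]$ we have
$f_0^*(\sigma_0^2s^2)>f_0^*(\sigma_0^2t^2)$ whenever $0<s<r_0<t$.
\end{itemize}

\begin{thm}\label{cons}
In the model \eqref{MLM}, assume (A1), (A2$^*$), (A3a) and (A3b). If
$(\Btil,\Sigtil)\to(\B_0,\Ga_0)$ almost surely, then
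$(\Bhat,\Sighat)\to(\B_0,\sigma_0^2\Sig_0)$ almost surely. The same implication
holds for convergence in probability.
\end{thm}

The wording of (A3) in \cite{KM} leaves the scale $\sigma_0$ implicit.
Remark \ref{example} in the Appendix shows that it has to be included. The
main theorem below is not affected, since it does not assume (A3b) in any form.

\section{Asymptotic Normality}

Let $\tita_0=(\B_0,\sigma_0^2\Sig_0)$ and $\Phi(\tita)=E\phi(\z;\tita)$. We
use three more assumptions from \cite{KM}.

\begin{itemize}
\item[(A4)] $E\|\x\|^2<\infty$, and $E\x\x'$ is invertible.
\item[(A5)] $\rho_1$ and $W$ are differentiable, and $W'$ is bounded.
\item[(A7)] The derivative $\partial\Phi/\partial\ve(\B')'$ exists near
$\tita_0$ and is continuous at $\tita_0$, where its value $\Lam$ is invertible.
\end{itemize}

\begin{thm}\label{normal}
In the model \eqref{MLM}, assume (A1), (A3a), (A4), (A5) and (A7). If
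$(\Btil,\Sigtil)\to(\B_0,\Ga_0)$ in probability, then $\titahat\to\tita_0$ in
probability and
\begin{equation}\label{linear}
n^{1/2}\ve(\Bhat'-\B_0')
=-\Lam^{-1}n^{-1/2}\sum_{i=1}^n\phi(\z_i;\tita_0)+o_P(1).
\end{equation}
Consequently, with $\mathbf M$ the covariance matrix of $\phi(\z;\tita_0)$,
\[
n^{1/2}\ve(\Bhat'-\B_0')\stackrel{d}{\longrightarrow}
N_{qp}\bigl(\zero,\Lam^{-1}\mathbf M(\Lam^{-1})'\bigr).
\]
\end{thm}

\begin{rmk}
This is Theorem 6 of \cite{KM} with two hypotheses removed. One is the second
part of (A3). The other is (A6), which requires $\|\x\|^6$,
$\|\x\|^4\|\y\|^2$ and $\|\x\|^2\|\y\|^4$ to be integrable. In particular,
multivariate Cauchy errors are now allowed.
\end{rmk}

\section{Conclusions}

The consistency of MM-estimates for the MLM follows from \eqref{descent}, a
uniform law of large numbers and a comparison of sets of equal volume. Their
asymptotic normality follows from \eqref{score} and a comparison of Lipschitz
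functions with linear ones. The only moment required is the one that appears
in the asymptotic covariance matrix.

\appendix
\section{Appendix}

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or matrix and
$I(\cdot)$ is an indicator. We write $P_n$ for the average over
$\z_1,\dots,\z_n$ and $P$ for the expectation over $\z$, with any estimates
held fixed. All suprema below are of continuous functions of a
finite-dimensional parameter, so they are measurable.

We begin with a change of coordinates. Put $\RR=\sigma_0\Sig_0^{1/2}$ and
$\gamma=|\RR|^{1/q}$. Replace $\y$ by $\RR^{-1}(\y-\B_0'\x)$, each $\B$ by
$(\B-\B_0)\RR^{-1}$, and each shape matrix $\Ga$ by
$\gamma^2\RR^{-1}\Ga\RR^{-1}$. We transform the values of the initial estimates
in the same way, so no equivariance is needed. Every $d_i(\B,\Ga)$ and
$\sighat$ are divided by $\gamma$. Thus Definition \ref{defMM} is preserved and
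$\Sighat$ becomes $\RR^{-1}\Sighat\RR^{-1}$. Both $\phi$ and $\ve(\B'-\B_0')$
are multiplied by $\Id_p\otimes\RR^{-1}$, and $\Lam$ is conjugated by this
matrix. It therefore suffices to prove both theorems when
\[
\y=\uu,\qquad \tita_0=(\zero,\Id),\qquad \Ga_0=\Id,\qquad
P\rho_0(\|\uu\|)=1/2 .
\]
Now $\uu$ has density $f(\|\uu\|)$ with $f$ nonincreasing, and (A3b) says that
$f(s)>f(t)$ for $0<s<r_0<t$. For $j=0,1$ let $h_j(\vv)=1-\rho_j(\|\vv\|)$.
Both functions are continuous and vanish for $\|\vv\|\ge\kappa$.

\medskip
Theorem \ref{cons} rests on two lemmas.

\begin{lem}\label{ulln}
If $h:\Real^q\to\Real$ is continuous with compact support, then
$\sup_{\TT}|(P_n-P)h(\TT\z)|\to0$ almost surely, where $\TT$ ranges over all
$q\times(q+p)$ matrices.
\end{lem}

\begin{proof}
For a subspace $V$ of $\Real^{q+p}$ and a linear map $\TT:V\to\Real^q$, let
$h_\TT(\z)$ equal $h(\TT\z)$ on $V$ and $0$ elsewhere. We show by induction on
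$\dim V$ that $\sup_\TT|(P_n-P)h_\TT|\to0$ a.s. For $V=\{\zero\}$ this is the
law of large numbers.

Fix $\eps>0$. Call a set $N$ of maps \emph{good} if
$\limsup_n\sup_{\TT\in N}|(P_n-P)h_\TT|\le2\eps$ a.s. By the law of large
numbers, $N$ is good if there are functions $g_\TT$ with
\[
\sup_{\TT\in N}|(P_n-P)g_\TT|\to0\ \text{ a.s.}
\qquad\text{and}\qquad
P\sup_{\TT\in N}|h_\TT-g_\TT|\le\eps .
\]
Every map $\UU$ has a good neighborhood: take $g_\TT=h_\UU$ and use dominated
convergence. Moreover, if $\|\UU\|=1$, the set
\[
N_k(\UU)=\bigl\{\TT:\|\TT\|>k,\ \bigl\|\TT/\|\TT\|-\UU\bigr\|<1/k\bigr\}
\]
is good for large $k$. To see this, take $g_\TT=h_\TT I(\z\in\ker\UU)$, to
which the induction hypothesis applies. On $N_k(\UU)$ we have
$\|\TT\z\|\ge k\|\UU\z\|-\|\z\|$. So $\sup_{N_k(\UU)}|h_\TT-g_\TT|\to0$ for
each $\z$ as $k\to\infty$, and dominated convergence applies again.

By compactness of the unit sphere, finitely many good sets $N_k(\UU)$ cover the
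exterior of a closed ball. Finitely many good neighborhoods cover that ball.
Hence the set of all maps is good, for every $\eps$.
\end{proof}

\begin{lem}\label{ident}
Assume (A1), (A2$^*$), (A3a) and (A3b). Let $\A_k\in\mathcal S_q$ with
$|\A_k|=1$, and let $\CC_k\in\Real^{q\times p}$. If
$\liminf_k Ph_1(\A_k\uu+\CC_k\x)\ge Ph_1(\uu)$, then
$(\A_k,\CC_k)\to(\Id,\zero)$.
\end{lem}

\begin{proof}
Consider the continuous function $m(\A,\cc)=Ph_1(\A\uu+\cc)$ on the closed set
$\{\A\in\mathcal S_q:|\A|=1\}\times\Real^q$. Put $m_0=m(\Id,\zero)>0$.

First, $m(\A,\cc)<m_0$ unless $(\A,\cc)=(\Id,\zero)$. Indeed, for any other
pair, the ball $\mathcal D_r=\{\vv:\|\vv\|<r\}$ and the ellipsoid
$\mathcal E_r=\{\vv:\|\A\vv+\cc\|<r\}$ are distinct and have equal volume. So
$\mathcal D_r\setminus\mathcal E_r$ and $\mathcal E_r\setminus\mathcal D_r$
have the same positive volume. Since
$h_1(\vv)=\int_0^\kappa I(\|\vv\|<r)\,d\rho_1(r)$,
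\[
m_0-m(\A,\cc)=\int_0^\kappa\left[
\int_{\mathcal D_r\setminus\mathcal E_r}f(\|\vv\|)\,d\vv
-\int_{\mathcal E_r\setminus\mathcal D_r}f(\|\ww\|)\,d\ww\right]d\rho_1(r).
\]
Here $\|\vv\|<r\le\|\ww\|$. Thus the bracket is nonnegative, and by (A3b) it is
positive at $r_0$. It is continuous in $r$, so the integral is positive by
(A1).

Second, $m$ vanishes at infinity. If $\|(\A,\cc)\|\to\infty$ along a sequence,
pass to a subsequence on which $(\A,\cc)/\|(\A,\cc)\|$ has a limit
$(\A_*,\cc_*)$. As $\uu$ has a density, $\A_*\uu+\cc_*\ne\zero$ a.s. Hence
$\|\A\uu+\cc\|\to\infty$ a.s., and $m(\A,\cc)\to0$. Together, these two facts
show that $m(\A,\cc)\to m_0$ forces $(\A,\cc)\to(\Id,\zero)$.

By independence and the hypothesis, the nonnegative variables
$m_0-m(\A_k,\CC_k\x)$ tend to $0$ in mean. So every subsequence has a further
one along which they tend to $0$ a.s. Along it, $\A_k\to\Id$ and
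$\CC_k\x\to\zero$ a.s. The points $\x$ with $\CC_k\x\to\zero$ form a subspace
of probability one, which is $\Real^p$ by (A2$^*$). Thus $\CC_k\to\zero$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Let $\Ttil=\Sigtil^{-1/2}(\Id,-\Btil')$ and
$\That=\Gahat^{-1/2}(\Id,-\Bhat')$. The Mahalanobis norms of the two fits are
then $\|\Ttil\z_i\|$ and $\|\That\z_i\|$. We work on the event of probability
one where $\Ttil\to(\Id,\zero)$ and the convergence in Lemma \ref{ulln} holds
for $h_0$ and $h_1$.

For each $s>0$, Lemma \ref{ulln} and dominated convergence give
$P_n\rho_0(\|\Ttil\z\|/s)\to P\rho_0(\|\uu\|/s)$. The limit is above $1/2$ for
$s<1$ and below $1/2$ for $s>1$. By monotonicity in $s$, $\sighat\to1$.

Inequality \eqref{descent} reads
$P_nh_1(\That\z/\sighat)\ge P_nh_1(\Ttil\z/\sighat)$. With an error $o(1)$ we
may replace $P_n$ by $P$, by Lemma \ref{ulln}. We may also replace $\sighat$ by
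$1$, because $\sup_\vv|h_1(\vv/s)-h_1(\vv)|\to0$ as $s\to1$. Therefore
\[
Ph_1(\That\z)\ge Ph_1(\Ttil\z)+o(1)=Ph_1(\uu)+o(1).
\]
Lemma \ref{ident} gives $\That\to(\Id,\zero)$, and so $\Bhat\to\zero$ and
$\Sighat\to\Id$. For convergence in probability, apply this argument along
subsequences on which the initial estimates converge almost surely.
\end{proof}

Theorem \ref{normal} requires one further lemma.

\begin{lem}\label{incr}
Let $F(\cdot,t)$ be integrable real functions, indexed by $t$ in a ball of
$\Real^k$ centered at $t_0$. Suppose that
$|F(\z,s)-F(\z,t)|\le L(\z)\|s-t\|$ with $PL^2<\infty$. If $\hat t_n\to t_0$ in
probability, then
\[
(P_n-P)\bigl[F(\cdot,\hat t_n)-F(\cdot,t_0)\bigr]=o_P(n^{-1/2}).
\]
\end{lem}

\begin{proof}
We may assume that $t_0=0$ and $F(\cdot,0)=0$. Suprema will be over
$\|s\|,\|t\|\le\delta$, for a small $\delta>0$. Take copies $\z_i^*$ of $\z$
and vectors $\bxi_i\sim N_k(\zero,\frac\pi2\Id)$, independent of each other and
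of the sample. Put $L_i=L(\z_i)+L(\z_i^*)$ and
\[
X_i(t)=F(\z_i,t)-F(\z_i^*,t),\qquad Y_i(t)=L_i\,\bxi_i't .
\]
Since $E|\bxi_i't|=\|t\|$, we have
\begin{equation}\label{dominate}
|X_i(s)-X_i(t)|\le E_{\bxi_i}|Y_i(s)-Y_i(t)| .
\end{equation}
Let $a$ be a fixed continuous function, and let $Z$ be $X_i$ or $Y_i$. Then $Z$
and $-Z$ have the same law, so
\begin{align*}
2E\sup(a+Z)&=E\bigl[\sup(a+Z)+\sup(a-Z)\bigr]\\
&=E\sup_{s,t}\bigl[a(s)+a(t)+|Z(s)-Z(t)|\bigr].
\end{align*}
Inserting \eqref{dominate} and moving $E_{\bxi_i}$ outside the supremum gives
$E\sup(a+X_i)\le E\sup(a+Y_i)$. The pairs $(X_i,Y_i)$ are independent. Hence in
$E\sup\sum_iX_i$ we may replace each $X_i$ by $Y_i$ in turn, conditioning on
the other summands, and the value never decreases. As
$n(P_n-P)F(\cdot,t)$ is the mean of $\sum_iX_i(t)$ given the sample,
\begin{align*}
E\sup_t n(P_n-P)F(\cdot,t)&\le E\sup\sum_iX_i\le E\sup\sum_iY_i\\
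&=\delta\,E\Bigl\|\sum_iL_i\bxi_i\Bigr\|\le\delta\,(2\pi kn\,PL^2)^{1/2}.
\end{align*}
The same holds for $-F$, and both suprema are nonnegative. By Markov's
inequality, for every $\eps>0$,
\[
\Pr\bigl(n^{1/2}|(P_n-P)F(\cdot,\hat t_n)|>\eps\bigr)
\le\Pr(\|\hat t_n\|>\delta)+2\delta(2\pi k\,PL^2)^{1/2}/\eps .
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Restrict $\Sig$ to a small closed ball around $\Id$ in $\mathcal S_q$, and
write
\[
\phi(\z;\tita)=\x\otimes g(\uu-\B'\x,\Sig),\qquad
g(\vv,\Sig)=W(\|\Sig^{-1/2}\vv\|)\,\vv .
\]
By (A5), $g$ is locally Lipschitz in $(\vv,\Sig)$, and by (A1) it has compact
support. So it is bounded and has a global Lipschitz constant $K$. It is odd in
$\vv$, so $Pg(\uu,\Sig)=\zero$ and $\Phi(\zero,\Sig)=\zero$. In particular
$\phi(\z;\tita_0)$ has mean zero, and it is square integrable by (A4).

\emph{Consistency.} Clearly (A4) implies (A2$^*$). Suppose that (A3b) fails.
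Then $f$ is constant near each point of $(0,\kappa]$, and hence on
$(0,\kappa+\eta)$ for some $\eta>0$. For $\|\cc\|<\eta$ the density of $\uu$ is
a.e.\ constant on the support of $g(\cdot-\cc,\Id)$, so
$Pg(\uu-\cc,\Id)=\zero$ by oddness. For any $\cc$ this mean has norm at most
$K\|\cc\|$. Thus
\[
\|\Phi(\B,\Id)\|\le K\|\B\|\,P\bigl[\|\x\|^2I(\|\B'\x\|\ge\eta)\bigr]
=o(\|\B\|)\qquad\text{as }\B\to\zero .
\]
This gives $\Lam=\zero$, contrary to (A7). So Theorem \ref{cons} applies, and
$\titahat\to\tita_0$ in probability.

\emph{The remainder.} Let
$\mathbf r_n=(P_n-P)[\phi(\cdot;\titahat)-\phi(\cdot;\tita_0)]$. Fix $\ell>0$.
Define $\phi_\ell(\z;\B,\Sig)$ as $\phi(\z;\B,\Sig)$ if $\|\x\|\le\ell$, and as
$\phi(\z;\zero,\Sig)$ otherwise. Then $\phi_\ell$ is Lipschitz in $\tita$ with
the square integrable constant $K(1+\ell)\|\x\|$, and
\[
\|\phi-\phi_\ell\|\le K\|\B\|\,\|\x\|^2I(\|\x\|>\ell).
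\]
Applying Lemma \ref{incr} to each coordinate of $\phi_\ell$, we get
\[
\|\mathbf r_n\|\le o_P(n^{-1/2})
+K\|\Bhat\|\,(P_n+P)\bigl[\|\x\|^2I(\|\x\|>\ell)\bigr].
\]
The last factor converges a.s.\ to $2P[\|\x\|^2I(\|\x\|>\ell)]$, which is
arbitrarily small for large $\ell$. Hence
$\mathbf r_n=o_P(n^{-1/2}+\|\Bhat\|)$.

\emph{Linearization.} Since $\Phi(\zero,\Sighat)=\zero$, (A7) and the mean
value theorem, applied coordinatewise, give
$\Phi(\titahat)=\Lam\ve(\Bhat')+o_P(\|\Bhat\|)$. So, with probability tending
to one, \eqref{score} becomes
\begin{align*}
\zero&=P_n\phi(\cdot;\tita_0)+\Phi(\titahat)+\mathbf r_n\\
&=P_n\phi(\cdot;\tita_0)+\Lam\ve(\Bhat')+o_P(n^{-1/2}+\|\Bhat\|).
\end{align*}
The first term is $O_P(n^{-1/2})$ and $\Lam$ is invertible, so
$\|\Bhat\|=O_P(n^{-1/2})$. The last term is therefore $o_P(n^{-1/2})$, which
proves \eqref{linear}. The central limit theorem gives the limit law.
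\end{proof}

\begin{rmk}\label{example}
This example, which the proofs do not use, shows that in Theorem \ref{cons} it
is not enough for $f_0^*$ itself to have a point of decrease in $[0,\kappa]$.
Take $p=q=1$, $x=1$, $B_0=0$ and $u$ uniform on $[-1,1]$. Then $\Sigma_0=1/3$
and $f_0^*$ jumps at $3$. Let $\rho_0(t)=\rho_1(t)=\min(t^2/16,1)$, so that
$\kappa=4$, and start from the sample mean. Then $\sighat\to s_0=3/16$. Since
$\kappa s_0=3/4$, the mean $E\rho_1((u-B)/s)$ is constant in
$B\in[-1/8,1/8]$ for each $s$ near $s_0$. If the global minimizer
$\widehat B_n$ of $S$ were consistent, Lemma \ref{incr} would give
\[
0\ge\frac{S(\widehat B_n,1)-S(1/8,1)}{\sqrt n}
=\frac1{\sqrt n}\sum_{i=1}^n\Bigl[\rho_1\Bigl(\frac{u_i}{s_0}\Bigr)
-\rho_1\Bigl(\frac{u_i-1/8}{s_0}\Bigr)\Bigr]+o_P(1).
\]
This is impossible, as the right side has a centered nondegenerate normal
limit.
\end{rmk}

\begin{thebibliography}{99}

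\bibitem{Davies} P. L. Davies, Asymptotic behaviour of S-estimates of
multivariate location parameters and dispersion matrices,
\emph{Ann. Statist.} 15 (1987), 1269--1292.

\bibitem{EH} W. F. Eddy and J. A. Hartigan, Uniform convergence of the
empirical distribution function over convex sets,
\emph{Ann. Statist.} 5 (1977), 370--374.

\bibitem{FMSY} M. V. Fasano, R. A. Maronna, M. Sued and V. J. Yohai, Continuity
and differentiability of regression M functionals,
\emph{Bernoulli} 18 (2012), 1284--1309.

\bibitem{FSS} D. J. Foster, A. Sekhari and K. Sridharan, Uniform convergence of
gradients for non-convex learning and optimization, arXiv:1810.11059 (2018).

\bibitem{GMY} M. Garc\'ia Ben, E. Mart\'inez and V. J. Yohai, Robust estimation
for the multivariate linear model based on a $\tau$-scale,
\emph{J. Multivariate Anal.} 97 (2006), 1600--1622.

\bibitem{KM} N. L. Kudraszow and R. A. Maronna, Estimates of MM type for the
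multivariate linear model, \emph{J. Multivariate Anal.} 102 (2011),
1280--1292. Numbering follows arXiv:1004.4883.

\bibitem{L22} H. P. Lopuha\"a, Highly efficient estimators with high breakdown
point for linear models with structured covariance matrices,
arXiv:2208.00715 (2022).

\bibitem{L25} H. P. Lopuha\"a, Multivariate MM-estimators with auxiliary scale
for linear models with structured covariance matrices,
arXiv:2511.05134 (2025).

\bibitem{Maurer} A. Maurer, A vector-contraction inequality for Rademacher
complexities, arXiv:1605.00251 (2016).

\bibitem{MZ} R. Meir and T. Zhang, Generalization error bounds for Bayesian
mixture algorithms, \emph{J. Mach. Learn. Res.} 4 (2003), 839--860.

\bibitem{PP} A. Pakes and D. Pollard, Simulation and the asymptotics of
optimization estimators, \emph{Econometrica} 57 (1989), 1027--1057.

\bibitem{Rao} R. Ranga Rao, Relations between weak and uniform convergence of
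measures with applications, \emph{Ann. Math. Statist.} 33 (1962), 659--680.

\bibitem{TT} K. S. Tatsuoka and D. E. Tyler, On the uniqueness of S-functionals
and M-functionals under nonelliptical distributions,
\emph{Ann. Statist.} 28 (2000), 1219--1243.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, On the uniform convergence
of relative frequencies of events to their probabilities,
\emph{Theory Probab. Appl.} 16 (1971), 264--280.

\bibitem{Wald} A. Wald, Note on the consistency of the maximum likelihood
estimate, \emph{Ann. Math. Statist.} 20 (1949), 595--601.

\bibitem{Y} V. J. Yohai, High breakdown-point and high efficiency robust
estimates for regression, \emph{Ann. Statist.} 15 (1987), 642--656.

\end{thebibliography}
\end{document}
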